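\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\optLP}{\mathsf{OPT}_{\mathsf{LP}}}
\newcommand{\cset}{\mathcal{C}}
\newcommand{\mset}{\mathcal{M}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{A Short Proof for Routing in Undirected Graphs\\ with Constant Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with $k$ demand pairs, and let $\opt$ be the largest number of them that can be connected by edge-disjoint paths. Chuzhoy gave a randomized polynomial-time algorithm that connects $\Omega(\opt/(\log^{23.5}k\log\log k))$ pairs while using no edge more than $14$ times.

We give a short proof of a stronger statement: a deterministic algorithm connects $\Omega(\opt/\log^{10}k)$ pairs with congestion $13$. The main simplification is in the construction of many disjoint well-linked subgraphs. We obtain them by repeatedly lowering the cost of a cover of $G$ by sets of small boundary, and we never route any flow through the sets of the cover.
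\end{abstract}

\section{Introduction}

This paper concerns routing in an undirected $n$-vertex graph $G$ with a collection $\mset$ of $k$ \emph{demand pairs}. A pair is routed by choosing a path between its two vertices. The \emph{congestion} of a routing is the largest number of its paths that use one edge. The Edge Disjoint Paths problem asks for $\opt$, the largest number of pairs that can be routed with congestion $1$.

The problem has an $O(\sqrt n)$-approximation~\cite{CKS06}, and its multicommodity flow relaxation has integrality gap $\Omega(\sqrt n)$~\cite{GVY}. Much more is possible when paths may share edges. Raghavan and Thompson~\cite{RT} route $\Omega(\opt)$ pairs with congestion $O(\log n/\log\log n)$, and Andrews~\cite{And} routes $\opt/\mathrm{poly}\log n$ pairs with congestion $\mathrm{poly}\log\log n$. Chuzhoy~\cite{Chu} was the first to reach a polylogarithmic factor with constant congestion. Her randomized algorithm routes $\Omega(\opt/(\log^{23.5}k\log\log k))$ pairs with congestion $14$. At constant congestion a polylogarithmic loss cannot be avoided, unless NP has randomized quasi-polynomial time algorithms~\cite{ACGKTZ}.

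\paragraph{Other related results}
Chuzhoy and Li~\cite{CL} lowered the congestion to $2$ by a more elaborate construction, and Chekuri and Ene~\cite{CE} extended the theorem to node congestion. Chekuri and Chuzhoy developed the method into decompositions of graphs of large treewidth~\cite{CC13} and a polynomial grid-minor theorem~\cite{CC16}. These works retain the central device of~\cite{Chu}, a graph obtained by contracting well-linked clusters. Chuzhoy's simplified proof of the grid-minor theorem~\cite{Chu15} is non-constructive. The recent constructive grid theorem of Hajiaghayi~\cite{Haj} uses the construction of~\cite{CC16} as a black box.

\paragraph{Our results and techniques}
We prove the following theorem, which implies the main theorem of~\cite{Chu}.

\begin{theorem}\label{thm:main}
Given a graph $G$ with $k\ge2$ demand pairs, one can route $\Omega(\opt/\log^{10}k)$ of the pairs with congestion at most $13$ in deterministic polynomial time.
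\end{theorem}

The outline is Chuzhoy's. After reducing to an instance with well-linked terminals, we find $\gamma$ edge-disjoint well-linked subgraphs, each well connected to the terminals. They form a \emph{good family}. Using edge splitting and a spanning tree of degree $3$, we extend many terminals to connected subgraphs that visit every member of the family. Each member then supplies one matching in a cut-matching game. Vertex-disjoint paths in the union of the matchings give the routing.

The heart of the matter is finding the good family. The algorithm of~\cite{Chu} maintains a contracted graph whose clusters must all be well-linked, because flows found in it have to be lifted to $G$. This leads to two interleaved well-linked decompositions, one of them driven by an oracle, to active and inactive clusters, and to multicommodity routing inside the clusters. Three observations remove all of this.

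\begin{itemize}
\item We compute flows in $G$ itself, and maintain only a \emph{cover} of its vertices by sets of small boundary. A set that cannot send enough flow to the terminals is replaced by the minimum cut around it. This cut may overlap other sets of the cover, but uncrossing restores a partition at no cost (Claim~\ref{clm:uncross}). The sets need not be well-linked, or even connected.

\item Candidates for the good family are found by putting the sets into bins and matching pairs of bins (Claim~\ref{clm:bins}). This count replaces the random partition of~\cite{Chu}, its three Chernoff bounds, and the Hajnal--Szemer\'edi theorem.

\item Since sets of small boundary are never decomposed further, the edges cut in the one remaining decomposition can be charged directly to the leaves of a binary tree (Claim~\ref{clm:split}).
\end{itemize}

The other steps become shorter as well. Connection to the terminals is expressed by one cut inequality, which passes to subsets and so needs no new argument after grouping. We use no degree reduction and no directed graphs, and a local exchange replaces the linear program for bounded-degree trees. The cut player searches directly for the demand paths, so one argument replaces both the construction of an expander and the routing in it. Besides linear programming, maximum flow and Pinsker's inequality, only the classical Theorems~\ref{thm:cut} and~\ref{thm:splitoff} are used without proof.

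Several other ingredients are borrowed. Grouping and the initial decomposition are due to Chekuri, Khanna and Shepherd~\cite{CKS04,CKS05}. Uncrossing a cover into a partition is a known device in graph partitioning; see Svitkina and Tardos~\cite{ST}. The exchange argument for trees is that of Win~\cite{Win} and of F\"urer and Raghavachari~\cite{FR}. The cut-matching game is due to Khandekar, Rao and Vazirani~\cite{KRV}, and Rao and Zhou~\cite{RZ} applied it to disjoint paths. We analyze it with the entropy potential of Khandekar, Khot, Orecchia and Vishnoi~\cite{KKOV}. Finding either many short paths or a sparse cut by ball growing is also standard; see, for example,~\cite{LR,CGLNPS}.

\section{Preliminaries and Notation}

\paragraph{General Notation}
Graphs may have parallel edges, and ``efficiently'' means in deterministic polynomial time. For a vertex set $S$ of a graph $H$, let $d_H(S)$ be the number of edges with exactly one end in $S$. We drop the subscript when $H=G$.

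A \emph{token} is an object placed at a vertex, and several tokens may share a vertex. We regard the ends of the demand pairs as $2k$ distinct tokens, called \emph{terminals}. For a set $\Gamma$ of tokens, $\Gamma(S)$ is the number of them placed in $S$. If tokens have positive weights $w$, then $w(S)$ is the total weight in $S$. Unless stated otherwise, all weights are $1$.

\begin{definition}
A set of tokens is \emph{$\alpha$-well-linked} in $H$ if $d_H(S)\ge\alpha\min\{w(S),w(V(H)\setminus S)\}$ for every $S\subseteq V(H)$.
\end{definition}

For $\alpha>0$, such tokens all lie in one component of $H$. A \emph{linkage} between token sets $A$ and $B$ of equal size is a bijection from $A$ to $B$, together with a path from each token to its image. Paths of length zero are allowed. The max-flow min-cut theorem and the integrality of flow give the following.

\begin{observation}\label{obs:link}
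Let $|A|=|B|$ and let $\eta$ be an integer. If every cut of $H$ has a side $S$ with $|A(S)-B(S)|\le\eta\, d_H(S)$, then we can efficiently find a linkage between $A$ and $B$ with congestion at most $\eta$. In particular, two subsets of equal size of a $\half$-well-linked set have a linkage with congestion at most $2$.
\end{observation}

It is enough to check one side, since $|A(S)-B(S)|$ is the same for both.

\paragraph{Sparsest Cut}
We use the logarithmic approximation for sparsest cut with product demands, in the following form.

\begin{theorem}[\cite{LR,LLR}]\label{thm:cut}
There is a positive integer $\beta=O(\log k)$ with the following property. Given a graph $H$, at most $2k$ weighted tokens, and $\alpha>0$, we can efficiently either find a set $S$ with $d_H(S)<\alpha\min\{w(S),w(V(H)\setminus S)\}$, or establish that the tokens are $(\alpha/\beta)$-well-linked in $H$.
\end{theorem}

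\paragraph{Splitting Off}
To \emph{split off} two edges $uv,vu'$ at $v$ is to replace them by one edge $uu'$, which is discarded if $u=u'$.

\begin{theorem}[\cite{Lov,Mad}]\label{thm:splitoff}
Let $v$ be a non-isolated vertex of a graph in which all degrees are even. Then some two edges at $v$ can be split off so that, for all distinct $x,y\ne v$, the maximum number of edge-disjoint $x$--$y$ paths is unchanged.
\end{theorem}

Such a pair can be found by testing all pairs with maximum flow computations.

\paragraph{The Cut-Matching Game}
Throughout the paper, $\gamma=\lceil17\ln(2k)\rceil$. The game starts with an edgeless graph $X$ on $N$ vertices, $2\le N\le2k$, which are partitioned into $N/2$ demand pairs. In each round the cut player names two disjoint vertex sets of equal size. The matching player then adds to $X$ a perfect matching of its choice between them. The next theorem is proved in Appendix~\ref{app:game}.

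\begin{theorem}\label{thm:game}
The cut player has an efficient strategy that, after at most $\gamma$ rounds, routes at least $N/(48\gamma^3)$ demand pairs on vertex-disjoint paths of $X$.
\end{theorem}

\paragraph{The Grouping Technique}
Grouping turns well-linked tokens of small weight into well-linked tokens of unit weight.

\begin{theorem}\label{thm:group}
Suppose that tokens with weights in $(0,1)$ are $1$-well-linked in $H$. We can efficiently form disjoint groups of tokens, each of weight in $[1,2)$, that leave out total weight less than $1$, and find edge-disjoint trees in $H$, one connecting each group. Any set $\Gamma$ of tokens taken from distinct groups is $\half$-well-linked in $H$ with unit weights.
\end{theorem}

\begin{proof}
Root a spanning tree of the component containing the tokens, and hang each token as a new leaf below its vertex. While the remaining weight is at least $1$, take a deepest vertex $v$ whose subtree has weight at least $1$. Each child subtree of $v$ has weight less than $1$, so some collection of them has weight in $[1,2)$. Their tokens form a group, connected through $v$. Delete these subtrees, keep $v$, and continue.

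Every cut has a side $S$ with $w(S)\le d_H(S)$. At most $w(S)$ groups lie entirely in $S$. At most $d_H(S)$ groups meet both sides, since the trees are edge-disjoint. Hence $\Gamma(S)\le2d_H(S)$.
\end{proof}

\section{The Algorithm}

\subsection{The Starting Point}

Let $\optLP\ge\opt$ be the largest value of a multicommodity flow that sends at most one unit between each demand pair and at most one unit through each edge. We start from the following form of the decomposition of~\cite{CKS05}, proved in Appendix~\ref{app:start}.

\begin{theorem}\label{thm:start}
We can efficiently find vertex-disjoint connected subgraphs $G_i$ of $G$, and sets $\mset_i\subseteq\mset$ of pairs lying in $G_i$, with $\sum_i|\mset_i|=\Omega(\optLP/\log^2k)$. For each $i$, either we also obtain a routing of $\mset_i$ on edge-disjoint paths of $G_i$, or the terminals of $\mset_i$ are $\half$-well-linked in $G_i$.
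\end{theorem}

We treat each subgraph of the second kind separately. From now on, $G=(V,E)$ is connected and has $\kappa$ demand pairs, $1\le\kappa\le k$, whose set $T$ of $2\kappa$ terminals is $\half$-well-linked. To prove Theorem~\ref{thm:main}, it suffices to route $\Omega(\kappa/\log^8k)$ pairs with congestion at most $13$. Set
\[
q=48\gamma,\qquad \alpha=\frac1{100q},\qquad h=\Big\lfloor\frac\kappa q\Big\rfloor,\qquad N=2\Big\lfloor\frac{\alpha h}{6\beta\gamma^2}\Big\rfloor .
\]
If $N=0$, then $\kappa=O(\log^5k)$, and routing one pair is enough. We therefore assume that $N\ge2$. Then $N=\Omega(\kappa/\log^5k)$ and $N\le h\le\kappa$.

\subsection{Legal Covers}

The \emph{cost} of a set $S\subseteq V$ is
\[
c(S)=d(S)+T(S).
\]
Let $G_0$ be $G$ with a new vertex $z_0$, joined by one edge to each terminal. Then $c(S)=d_{G_0}(S)$. Since $T$ is $\half$-well-linked,
\begin{equation}\label{eq:light}
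c(S)\le3d(S)\qquad\text{whenever } T(S)\le\kappa.
\end{equation}

\begin{definition}
A set $S\subseteq V$ is \emph{small} if $c(S)<h$. A \emph{legal cover} is a family of small sets whose union is $V$. The cost of a family $\cset$ is $c(\cset)=\sum_{C\in\cset}c(C)$. A set $\Gamma$ of tokens is \emph{anchored} if $\Gamma(S)\le c(S)$ for all $S\subseteq V$.
\end{definition}

The set $T$ is anchored, and so is every subset of an anchored set.

\begin{claim}\label{clm:anchor}
The following can be done efficiently.
\begin{enumerate}
\item[(a)] Given two anchored sets of equal size, find a linkage between them with congestion at most $3$.
\item[(b)] Given $W\subseteq V$, find either a small set $W^+\supseteq W$ with $c(W^+)\le c(W)$, or an anchored set of $h$ tokens placed in $W$.
\end{enumerate}
\end{claim}

\begin{proof}
Every cut has a side $S$ with $T(S)\le\kappa$, so (a) follows from~\eqref{eq:light} and Observation~\ref{obs:link}. For (b), let $W^+\supseteq W$ define a minimum cut between $W$ and $z_0$ in $G_0$. Then $c(W^+)\le c(W)$. If $W^+$ is not small, there are $h$ edge-disjoint paths from $W$ to $z_0$. Place a token at the start of each. A path starting in $S\subseteq V$ uses one of the $c(S)$ edges leaving $S$, so these tokens are anchored.
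\end{proof}

\begin{claim}\label{clm:uncross}
Any legal cover can be efficiently turned into a partition of $V$ into small sets, without increasing its cost.
\end{claim}

\begin{proof}
Like every cut function, $c$ satisfies $c(A\setminus B)+c(B\setminus A)\le c(A)+c(B)$, as one checks edge by edge. So if two members $A,B$ of the cover intersect, we may name them so that $c(A\setminus B)\le c(A)$. Replace $A$ by $A\setminus B$, discarding it if it is empty. The cover remains legal, its cost does not grow, and the sum of the sizes of its members drops. Repeat until the members are disjoint.
\end{proof}

The next claim finds $\gamma$ disjoint parts of such a partition in which merging the sets would noticeably lower the cost.

\begin{claim}\label{clm:bins}
Given a partition $\cset$ of $V$ into small sets, we can efficiently find disjoint subfamilies $\cset_1,\dots,\cset_\gamma$ whose unions $Y_1,\dots,Y_\gamma$ satisfy $c(Y_j)<(1-4\alpha)\,c(\cset_j)$.
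\end{claim}

\begin{proof}
Let $m=c(\cset)$, so that $m\ge2\kappa\ge qh$. Call an edge \emph{crossing} if its ends lie in different members of $\cset$. Inequality~\eqref{eq:light} applies to every small set, so there are at least $m/6$ crossing edges.

Put the members of $\cset$ into $q$ bins one at a time, always choosing the currently cheapest bin. Each bin ends with cost at most $m/q+h\le2m/q$. The \emph{type} of a crossing edge is the set of one or two bins containing its ends. A type is \emph{popular} if at least $m/(12q^2)$ crossing edges have it. There are at most $q^2$ types, so at least $m/12$ crossing edges have a popular type.

Choose a maximal collection of pairwise disjoint popular types, say $r$ of them. Every edge of a popular type has an end in one of their at most $2r$ bins, and each bin meets at most $2m/q$ crossing edges. Hence $4rm/q\ge m/12$, that is, $r\ge\gamma$.

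Let $\cset_j$ consist of the sets in the bins of the $j$th chosen type, so $c(\cset_j)\le4m/q$. Each edge of this type contributes $2$ to $c(\cset_j)$ and nothing to $c(Y_j)$. Therefore
\[
c(\cset_j)-c(Y_j)\ \ge\ \frac{m}{6q^2}\ >\ 4\alpha\cdot\frac{4m}{q}\ \ge\ 4\alpha\,c(\cset_j).\qedhere
\]
\end{proof}

\subsection{Families of Good Vertex Subsets}

\begin{definition}
A \emph{good subset} is a set $W\subseteq V$, together with an anchored set of $h$ tokens placed in $W$ that is $(\alpha/\beta)$-well-linked in $G[W]$. A \emph{good family} is a sequence $W_1,\dots,W_\gamma$ of good subsets such that the graphs $G[W_j]$ are pairwise edge-disjoint.
\end{definition}

\begin{claim}\label{clm:split}
Given $Y\subseteq V$, we can efficiently find either a good subset contained in $Y$, or small sets that cover $Y$ and have total cost at most $c(Y)/(1-4\alpha)$.
\end{claim}

\begin{proof}
We process sets $W$ recursively, starting from $W=Y$. Apply Claim~\ref{clm:anchor}(b) to $W$. If it returns a small set $W^+$, then $W$ is a leaf of the recursion. Otherwise we have an anchored set $\Gamma$ of $h$ tokens in $W$, and in particular $c(W)\ge h$. Apply Theorem~\ref{thm:cut} to $G[W]$, $\Gamma$ and $\alpha$. Either $W$ is good, and we stop, or we obtain a partition of $W$ into nonempty sets $W',W''$ with
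\begin{equation}\label{eq:split}
|E(W',W'')|<\alpha\min\{\Gamma(W'),\Gamma(W'')\}\le\alpha\min\{c(W'),c(W''),h\}.
\end{equation}
In that case we recurse on $W'$ and $W''$. There are fewer than $|V|$ splits in all.

Suppose that no good subset is found. Then the leaves partition $Y$. Let $L$ be their total cost, and let $R$ be the number of edges cut by the splits, so that $L=c(Y)+2R$.

By~\eqref{eq:split}, a split with a leaf child cuts at most $\alpha$ times the cost of that leaf. These splits therefore cut at most $\alpha L$ edges in total. In a binary tree, the splits with no leaf child are no more numerous than the splits with two leaf children. There are at most $L/h$ of the latter, since two sibling leaves satisfy $c(W')+c(W'')\ge c(W)\ge h$. So the splits with no leaf child cut at most $(L/h)\cdot\alpha h=\alpha L$ edges.

Thus $R\le2\alpha L$, which gives $L\le c(Y)/(1-4\alpha)$. The sets $W^+$ of the leaves cover $Y$ and have total cost at most $L$.
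\end{proof}

\begin{theorem}\label{thm:family}
We can efficiently find a good family.
\end{theorem}

\begin{proof}
Apply Claim~\ref{clm:anchor}(b) to every singleton $\{v\}$. If it ever returns tokens, then $\{v\}$ is good and induces no edges, so $\gamma$ copies of it form a good family. Otherwise we obtain a legal cover of cost less than $|V|h$.

Given a legal cover, turn it into a partition by Claim~\ref{clm:uncross}, find the subfamilies $\cset_j$ of Claim~\ref{clm:bins}, and apply Claim~\ref{clm:split} to each $Y_j$. If every application returns a good subset, we are done, because the sets $Y_j$ are disjoint. Otherwise some $Y_j$ is covered by small sets of total cost at most $c(Y_j)/(1-4\alpha)<c(\cset_j)$. Substituting them for $\cset_j$ gives a cheaper legal cover, and we repeat. Costs are nonnegative integers, so there are at most $|V|h$ iterations.
\end{proof}

\subsection{Finding the Routing}

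Fix a good family $W_1,\dots,W_\gamma$. Choose any $N/2$ demand pairs, and let $T'$ be the set of their $N$ terminals.

\paragraph{Step 1: Groupings.}
Let $\ell=N\gamma^2$, an even number with $2\le\ell\le\alpha h/(3\beta)$. Give each of the $h$ tokens of $W_j$ weight $\alpha/\beta$, and apply Theorem~\ref{thm:group} in $G[W_j]$. The total weight is at least $3\ell$, so there are at least $(3\ell-1)/2\ge\ell$ groups. Let $\Gamma_j$ consist of $\ell$ tokens from distinct groups, which we call \emph{ports}. The set $\Gamma_j$ is anchored, and it is $\half$-well-linked in $G[W_j]$.

\paragraph{Step 2: Connecting the Terminals to the Ports.}
We now connect each terminal of $T'$ to a port of its own in every good subset.

\begin{theorem}\label{thm:connect}
We can efficiently find connected subgraphs $K_t$ of $G$, for $t\in T'$, and injections $p_j:T'\to\Gamma_j$, for $1\le j\le\gamma$, such that $K_t$ contains $t,p_1(t),\dots,p_\gamma(t)$, and each edge lies in at most $11$ of the subgraphs.
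\end{theorem}

\begin{proof}
Take three copies of each edge of $G$. For each $j$, add a vertex $z_j$, joined by one edge to each port of $\Gamma_j$. By Claim~\ref{clm:anchor}(a), any two of the new vertices are joined by $\ell$ edge-disjoint paths. Since $\ell$ is even, all vertices of odd degree belong to $G$. Join them in pairs by paths of $G$, and add a fourth copy of each edge that lies on an odd number of these paths. Now all degrees are even.

Apply Theorem~\ref{thm:splitoff} at the vertices of $G$ until they are all isolated. What remains is an $\ell$-edge-connected graph $Z$ on $z_1,\dots,z_\gamma$ with degrees at most $\ell$. Each edge $z_iz_j$ of $Z$ represents a walk in $G$ from a port of $\Gamma_i$ to a port of $\Gamma_j$, which we call a \emph{link}. No port is an end of two links, and the links together use each edge of $G$ at most $4$ times.

Let $Z'$ be the simple graph in which $z_i$ and $z_j$ are adjacent if $Z$ has at least $N$ edges between them. Call an edge of $Z$ \emph{thin} if its ends are not adjacent in $Z'$. There are fewer than $N\gamma^2/2=\ell/2$ thin edges, so $Z'$ is connected. Moreover,
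\begin{equation}\label{eq:tough}
Z'-S\text{ has at most $|S|$ components, for every nonempty } S\subseteq V(Z').
\end{equation}
Indeed, at least $\ell$ edges of $Z$ leave each component, and each of them is thin or ends in $S$. So if there are $b$ components, then $b\ell<2\cdot\ell/2+|S|\ell$.

\begin{claim}\label{clm:tree}
We can efficiently find a spanning tree of $Z'$ with degrees at most $3$.
\end{claim}

\begin{proof}
We follow~\cite{Win,FR}, and show how to enlarge any non-spanning subtree $F$ with degrees at most $3$. Initially let $S$ be the set of vertices of degree $3$ in $F$. We shrink $S$, keeping for each vertex $v$ of $F-S$ a way to \emph{free} it. This means replacing the component of $v$ in $F-S$ by a tree of $Z'$ on the same vertices, so that in the resulting version of $F$ all degrees are at most $3$ and $v$ has degree at most $2$. Initially no change is needed.

While some edge $xy$ of $Z'$ joins two components of $F-S$, remove from $S$ all its vertices on the $x$--$y$ path of $F$. To free such a vertex $v$, first free $x$ and $y$. These two changes take place in different old components, and they leave $v$ on the $x$--$y$ path. Then add $xy$ and delete an edge of this path at $v$. All of this happens inside the new component of $v$. The other vertices are freed as before.

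When the loop ends, suppose that no vertex of $F-S$ has a neighbor outside $F$. Then $S\neq\emptyset$, since $Z'$ is connected, and every component of $F-S$ spans a component of $Z'-S$. But deleting $|S|\ge 1$ vertices of degree $3$ from a tree leaves at least $|S|+2$ components, contradicting~\eqref{eq:tough}. So some vertex of $F-S$ has a neighbor outside $F$. Free that vertex and attach the neighbor.
\end{proof}

Root this spanning tree at a leaf, say $z_1$, so that each vertex has at most two children. For each tree edge $z_iz_j$, select $N$ links between $\Gamma_i$ and $\Gamma_j$. For $j\ne1$, let $P_j\subseteq\Gamma_j$ be the ends of the selected links coming from the parent of $z_j$. Let $P_1$ be any $N$ ports of $\Gamma_1$.

Claim~\ref{clm:anchor}(a) gives a linkage from $T'$ to $P_1$ with congestion at most $3$. For each $z_j$ and each child $z_i$ of it, Observation~\ref{obs:link} gives a linkage in $G[W_j]$, with congestion at most $2$, from $P_j$ to the ports where the selected links to $\Gamma_i$ start. Together with these links, it joins $P_j$ bijectively to $P_i$.

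Composing the bijections down the tree defines bijections $p_j:T'\to P_j$. Let $K_t$ be the union of the paths and links followed from $t$. Each path or link is followed from just one terminal. As the graphs $G[W_j]$ are edge-disjoint, an edge lies in at most $3+4+2\cdot2=11$ of the subgraphs $K_t$.
\end{proof}

\paragraph{Step 3: Playing the Game and Routing the Pairs.}
Run the cut player of Theorem~\ref{thm:game} on the vertex set $T'$. When it names sets $A$ and $B$ in round $j\le\gamma$, find a linkage between $p_j(A)$ and $p_j(B)$ in $G[W_j]$ with congestion at most $2$, and answer with the corresponding matching. Each edge $e=tt'$ of the resulting graph $X$ thus comes with a path $Q_e$ from $K_t$ to $K_{t'}$. Different rounds use edge-disjoint subgraphs, so the paths $Q_e$ together have congestion at most $2$.

The cut player returns vertex-disjoint paths of $X$ that route at least $N/(48\gamma^3)=\Omega(\kappa/\log^8k)$ pairs. For each such path, take the union of the subgraphs $K_t$ over its vertices and the paths $Q_e$ over its edges. This union is connected and contains the demand pair, so we route the pair on a simple path inside it. Each $K_t$ and each $Q_e$ serves at most one pair. The congestion is therefore at most $11+2=13$, and Theorem~\ref{thm:main} follows.

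\appendix
\section{Table of Parameters}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
$\beta$ & $O(\log k)$ & Approximation factor for sparsest cut\\\hline
$\gamma$ & $\lceil17\ln(2k)\rceil$ & Number of good subsets; bound on the rounds\\\hline
$\kappa$ & at most $k$ & Number of pairs in the well-linked instance\\\hline
$q$ & $48\gamma$ & Number of bins\\\hline
$\alpha$ & $1/(100q)$ & Sparsity threshold for splitting a set\\\hline
$h$ & $\lfloor\kappa/q\rfloor$ & Cost threshold for small sets\\\hline
$N$ & $2\lfloor\alpha h/(6\beta\gamma^2)\rfloor$ & Number of terminals in the game\\\hline
$\ell$ & $N\gamma^2$ & Number of ports of a good subset\\\hline
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{thm:game}}\label{app:game}

\paragraph{The strategy.}
Suppose that fewer than $\gamma$ rounds have been played, so that all degrees in $X$ are at most $\gamma$. Greedily build, from scratch, a maximal collection of vertex-disjoint paths of length at most $2\gamma^2$ that route demand pairs. Let $D$ be the set of their vertices. If $|D|\ge N/(16\gamma)$, then there are at least $N/(48\gamma^3)$ paths, and the cut player stops.

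Otherwise, we remove balls from $X-D$ one at a time. Starting from any remaining vertex, increase the radius of a ball $Q$ in the remaining graph until at most $|Q|/16$ edges of that graph leave it. Each increase multiplies $|Q|$ by at least $1+1/(16\gamma)$, so the final radius is at most $17\gamma\ln N\le\gamma^2$. By the maximality of the paths, $Q$ does not contain both ends of any demand pair. Hence $|Q|\le N/2$.

Stop as soon as the union $U$ of the removed balls has at least $N/4$ vertices. Then $|U|\le3N/4$, and $d_X(U)\le|U|/16+\gamma|D|\le N/8$. Let $A$ be the smaller of $U$ and its complement, so that
\[
N/4\le|A|\le N/2\qquad\text{and}\qquad d_X(A)\le|A|/2 .
\]
The cut player names $A$ and any set $B$ of $|A|$ other vertices.

\paragraph{The number of rounds.}
For the analysis, give each vertex $v$ a probability distribution $\mu_v$ on $V(X)$, initially concentrated on $v$. Whenever two vertices are matched, replace both of their distributions by the average. Let $\Phi$ be the sum of the entropies of the $\mu_v$, with natural logarithms. Initially $\Phi=0$, and always $\Phi\le N\ln N$.

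Consider a round with sets $A,B$ and matching $M$, and follow the numbers $\mu_v(A)$ through the earlier rounds. They start at $1$ on $A$ and at $0$ elsewhere. Averaging preserves their sum, and each edge leaving $A$ moves at most $1/2$ across the cut. So, just before this round, the differences $\delta_{ab}=\mu_a(A)-\mu_b(A)$, for $ab\in M$ with $a\in A$, satisfy
\[
\sum_{ab\in M}\delta_{ab}\ \ge\ \Big(|A|-\frac{d_X(A)}2\Big)-\frac{d_X(A)}2\ \ge\ \frac{|A|}2 .
\]
Replacing $\mu_a$ and $\mu_b$ by their average $\bar\mu$ raises $\Phi$ by $\mathrm{KL}(\mu_a\|\bar\mu)+\mathrm{KL}(\mu_b\|\bar\mu)$, where $\mathrm{KL}$ is relative entropy. Pinsker's inequality, $\mathrm{KL}(\mu\|\nu)\ge2(\mu(A)-\nu(A))^2$, shows that this is at least $\delta_{ab}^2$. By the Cauchy--Schwarz inequality, the round raises $\Phi$ by at least $|A|/4\ge N/16$. So the cut player stops after at most $16\ln N<\gamma$ rounds.\qed

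\section{Proof of Theorem~\ref{thm:start}}\label{app:start}

Compute a flow of value $\optLP$ by linear programming, and decompose it into polynomially many paths. We maintain a partition of $V(G)$, initially with one part. A flow path \emph{survives} if it lies within a part. The weight $\pi(t)\le1$ of a terminal $t$ is the surviving flow of its pair. Let $\varepsilon=1/(4\lceil\log_2(2k)\rceil)$. For each part $U$, apply Theorem~\ref{thm:cut} with parameter $\varepsilon$ to $G[U]$ and its terminals of positive weight. If a cut is returned, split $U$ along it, update the weights, and continue.

Consider one split, and let $S$ be the side with fewer terminals, breaking ties arbitrarily. The split destroys at most $d_{G[U]}(S)<\varepsilon\pi(S)$ units of flow. Charge $\varepsilon\pi(t)$ to each terminal $t$ in $S$. A terminal is charged at most $\log_2(2k)$ times, weights never increase, and the initial weights sum to $2\optLP$. So at least half of the flow survives.

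At the end, put $w=\varepsilon\pi/\beta$ and ignore the terminals of weight zero. The weights $w$ lie in $(0,1)$, are $1$-well-linked in each $G[U]$, and sum to at least $\varepsilon\optLP/\beta=\Omega(\optLP/\log^2k)$. For each part $U$ with $w(U)>0$, we output the component of $G[U]$ that carries the weight. It remains to choose at least $w(U)/20$ suitable pairs in it.

Apply Theorem~\ref{thm:group} to this component. Choose a maximal set of demand pairs such that all their terminals belong to groups and no group meets two of the pairs. Let $r$ be its size. Every pair of positive weight in $U$ has a terminal that is ungrouped or lies in one of the at most $2r$ groups that are met. The two terminals of a pair have equal weights, so $w(U)\le2(1+4r)$.

If $r=0$, output one pair, routed on a surviving flow path. Otherwise $r\ge w(U)/10$. If at least half of the chosen pairs have both terminals in one group, output those pairs, routed in the edge-disjoint trees of their groups. If not, output the other chosen pairs. Their terminals lie in distinct groups, and so are $\half$-well-linked by Theorem~\ref{thm:group}.\qed

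\end{document}
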